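\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vre}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\nz}{\smallsetminus\{0\}}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Binary quadratic forms and null sets]{Values of binary quadratic forms and sets of zero logarithmic Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

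\begin{abstract}
Let $A\subset\R$ have zero Hausdorff measure for the gauge $r\log(1/r)$; for example, $A$ can be any countable union of sets of dimension less than one. We show that the indefinite binary quadratic forms $Q$ for which the closure of $Q(\Z^2\nz)$ misses $A$ have full Hausdorff dimension. This was known for countable $A$.
\end{abstract}

\maketitle

\section{Introduction}

Call a subset of a manifold \emph{thick} if it has full Hausdorff dimension in every nonempty open set. Our point of departure is a theorem of Kleinbock and Weiss \cite{KW}:

\begin{thm}\label{kw}
If $A\subset\R$ is countable, then the indefinite binary quadratic forms $Q$ with
\begin{equation}\label{miss}
\overline{Q(\Z^2\nz)}\cap A=\varnothing
\end{equation}
make up a thick set.
\end{thm}

Nothing of the kind happens in three or more variables. There, by the work of Margulis on the Oppenheim conjecture (see \cite{DM}), a nondegenerate indefinite form has dense values unless it is a multiple of a rational form. Theorem \ref{kw} has been extended to generalized binary forms by An, Guan and Kleinbock \cite{AGK}, and to inhomogeneous forms by Das and Ghosh \cite{DG}. In all these results $A$ is countable, and the proofs rest on Schmidt games.

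The problem has a standard formulation in terms of lattices. Put $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$, and let $X=G/\Gamma$ be the space of unimodular lattices in $\R^2$. The form $Q_0(v_1,v_2)=v_1v_2$ is preserved by
$$F=\{g_t:t\in\R\},\qquad g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},$$
and the values of $Q_0\circ g$ on $\Z^2$ are those of $Q_0$ on $g\Z^2$. We write
$$E(A)=\big\{x\in X:\overline{Q_0(x\nz)}\cap A=\varnothing\big\}.$$

In this paper we ask how large $A$ can be. Let $h(r)=r\log(1/r)$. A set $A\subset\R$ is \emph{$h$-null} if for every $0<\delta<1/e$ it has a countable cover by intervals $I$ with $0<|I|<\delta$ and $\sum h(|I|)<\delta$. Every set of Hausdorff dimension less than $1$ is $h$-null, and the class of $h$-null sets is closed under countable unions and dilations. Our main result is the following.

\begin{thm}\label{main}
If $A\subset\R$ is $h$-null, then $E(A)$ is thick. Moreover, the forms satisfying \eqref{miss} are thick among the binary forms of any given positive discriminant, and among all indefinite binary forms.
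\end{thm}

So there is no restriction on the dimension of $A$. For instance, the non-normal numbers, the badly approximable numbers and the very well approximable numbers are three sets of dimension one, and each of them is well known to be a countable union of sets of smaller dimension. This gives:

\begin{cor}
For a thick set of indefinite binary forms $Q$, every number in the closure of $Q(\Z^2\nz)$ is transcendental, is normal to every base, has unbounded partial quotients, and has irrationality exponent $2$.
\end{cor}

The gauge in Theorem \ref{main} is optimal up to the logarithm, since $\R$ itself is null for any gauge which is $o(r)$. We have not been able to decide whether the theorem holds for all sets of Lebesgue measure zero; see Remark \ref{log}. The hyperplane absolute winning property of $E(A)$, proved in \cite{KW} for countable $A$, fails for $h$-null sets (Remark \ref{nogames}).

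\smallskip
Like Theorem \ref{kw}, our result comes from a statement about $F$-orbits. Let $H^+$ and $H^-$ be the groups of upper and lower triangular unipotent matrices. We call a real $C^2$ function $\psi$, defined on an open subset of $X$, \emph{transversal} if
\begin{itemize}
\item the derivative of $\psi$ along $F$ vanishes identically;
\item the derivatives of $\psi$ along $H^+$ and along $H^-$ vanish nowhere.
\end{itemize}
A curve which lies in a level set of $\psi$ and is nowhere tangent to the flow is $(F,H^+)$- and $(F,H^-)$-transversal in the sense of \cite{KW}. Theorem 1.4 of that paper produces orbits which stay away from countably many $C^1$ curves with these properties. At the price of one more derivative, we can treat an $h$-null set of levels.

\begin{thm}\label{dyn}
Let $\psi_1,\psi_2,\dots$ be transversal functions, let $A$ be $h$-null, and let $Z=\bigcup_k\psi_k^{-1}(A)$. Then
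\begin{equation}\label{goodset}
\big\{x\in X: Fx\text{ is bounded and }\overline{Fx}\cap Z=\varnothing\big\}
\end{equation}
is thick. It contains compact $F$-invariant sets of dimension arbitrarily close to $3$.
\end{thm}

Avoidance of uncountable sets in hyperbolic dynamics was studied by Dolgopyat \cite{Do}, and later by Campos and Gelfert \cite{CG}. They assume that the entropy or the dimension of the set lies strictly below a threshold. Hypotheses of this type cannot in general be relaxed to countable unions. Indeed, the set of all $x\in X$ with bounded orbit is itself a countable union of sets of dimension less than $3$, by \cite[Theorem B]{EKP}. Transversality does not remove this obstruction by itself: Proposition \ref{torus} shows that the analogue of Theorem \ref{dyn} is false for a hyperbolic automorphism of the torus.

Our proof uses the nonlinearity of M\"obius maps. We delete neighborhoods of $Z$ at all scales at once, by the induction of the Lov\'asz local lemma \cite{EL}. (For earlier uses of that lemma with forbidden words and in Diophantine approximation, see \cite{RU,PS}.) The main point is that, conditionally on any set of deletions, the values of $\psi_k$ still have bounded density outside a small exceptional set, which we delete as well. We derive this from an exponential sum estimate obtained by Kaufman's method \cite{Ka,QR}. The closest recent work on this step is by Algom, Rodriguez Hertz and Wang \cite{ARW}. They prove that convolutions of nonlinear self-conformal measures are absolutely continuous, and they too work with $L^1$ norms of Littlewood--Paley pieces after rescaling. Our measures have unbounded memory, so we prove the estimate we need directly.

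\smallskip
\emph{Organization of the paper.} Theorem \ref{main} is deduced from Theorem \ref{dyn} in \S\ref{values}. In \S\ref{coding} we reduce Theorem \ref{dyn} to Theorem \ref{shift}, a statement about a full shift. The smoothing estimate is proved in \S\ref{smoothing}, and Theorem \ref{shift} in \S\ref{completion}. The limits of the result are discussed in \S\ref{limits}.

\section{Orbit closures and values of forms}\label{values}

We need one direction of the correspondence in \cite[\S2]{KW}, and recall its proof.

\begin{lem}\label{link}
Suppose that $Fx$ is bounded and $a\in\overline{Q_0(x\nz)}$. Then $a\neq0$, and some lattice in $\overline{Fx}$ contains a vector $\vv$ with $Q_0(\vv)=a$.
\end{lem}

\begin{proof}
Take $\vv_k\in x\nz$ with $Q_0(\vv_k)\to a$, and choose $t_k$ so that $\|g_{t_k}\vv_k\|_\infty\le|Q_0(\vv_k)|^{1/2}+1/k$. By Mahler's criterion these norms are bounded away from zero, so $a\ne0$. Now pass to a subsequence along which $g_{t_k}x$ and $g_{t_k}\vv_k$ both converge.
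\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{dyn}]
For each $\vv\in\Z^2\nz$, cover $\{g\in G:Q_0(g\vv)\ne0\}$ by countably many of its open subsets which inject into $X$. On the image of each of them define $\psi(g\Z^2)=Q_0(g\vv)$. If $g\vv=(v_1,v_2)$, the derivatives of $\psi$ along $F$, $H^+$ and $H^-$ are $0$, $v_2^2$ and $v_1^2$, so $\psi$ is transversal. For this countable family of functions, $Z$ contains every lattice on which $Q_0$ takes a value in $A\nz$. By Lemma \ref{link} the set \eqref{goodset} lies in $E(A)$, which is therefore thick.

The map $g\mapsto Q_0\circ g$ is a submersion of $G$ onto the surface of forms of discriminant $1$. Since $\dim(Y\times\R)=\dim Y+1$ for $Y\subset\R^2$, the forms satisfying \eqref{miss} are thick in that surface. For discriminant $\lambda^2$, apply this to $\lambda^{-1}A$. The last assertion follows by slicing according to the discriminant \cite[Theorem 7.7]{Mat}.
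\end{proof}

\section{A horseshoe and reduction to a full shift}\label{coding}

Fix $0<\vre\le10^{-4}$, put $I^+=[0,1]$ and $I^-=[-4,-3]$, and let $\Gamma$ act on $\R\cup\{\infty\}$ by M\"obius maps.

\begin{lem}\label{alphabet}
There is a finite set $\cA\subset\Gamma$, of cardinality $b$ with $b^\vre\ge3$, such that:
\begin{itemize}
\item[(a)] $\gamma I^+\subset I^+$ and $\gamma^{-1}(I^-\cup\{\infty\})\subset I^-$ for $\gamma\in\cA$;
\item[(b)] the derivatives of $\gamma$ on $I^+$ and of $\gamma^{-1}$ on $I^-$ lie in $[b^{-1-\vre},b^{-1}]$;
\item[(c)] the intervals $\gamma I^+$, $\gamma\in\cA$, are at distance at least $b^{-1-\vre}$ from one another, and so are the intervals $\gamma^{-1}I^-$.
\end{itemize}
\end{lem}

\begin{proof}
For large $R$, take all $\gamma=\left(\begin{smallmatrix}p&p'\\q&q'\end{smallmatrix}\right)\in\Gamma$ with $R\le q\le2R$, $0<p<q$ and $3q<q'<4q$. Such a matrix is determined by either of the reduced fractions $p/q$ and $q'/q$, and every $p$ coprime to $q$ occurs. Hence $b\sim9R^2/\pi^2$. We have
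$$\gamma u=\frac pq-\frac1{q(qu+q')},\qquad \gamma^{-1}u=-\frac{q'}q+\frac1{q(p-qu)},$$
and both $qu+q'$ on $I^+$ and $p-qu$ on $I^-$ lie in $(3q,5q)$. Thus
$$\gamma I^+\subset\Big(\frac pq-\frac1{3q^2},\,\frac pq\Big),\qquad \gamma^{-1}I^-\subset\Big(-\frac{q'}q,\,-\frac{q'}q+\frac1{3q^2}\Big),$$
which gives (a). The derivatives in (b) lie between $1/(100R^2)$ and $1/(9R^2)$. A fraction with denominator $q$ is at distance at least $1/(2q^2)$ from any other fraction with denominator at most $2R$, so the distances in (c) are at least $1/(24R^2)$.
\end{proof}

Let $\Sigma=\cA^\Z$, with the shift $(\sigma\omega)_j=\omega_{j+1}$. A word in $\cA$ acts as the product of its letters. For $\omega\in\Sigma$, the rectangles
$$\omega_0\cdots\omega_{n-1}I^+\times(\omega_{-n}\cdots\omega_{-1})^{-1}I^-$$
decrease to a point $\zeta(\omega)=(y(\omega),z(\omega))$. We call them rectangles \emph{of generation $n$}. Their sides are at most $b^{-n}$. For distinct words $v,v'$ of length $n$, Lemma \ref{alphabet} gives
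\begin{equation}\label{sep}
\operatorname{dist}(vI^+,v'I^+)\ge b^{-(1+\vre)n},\qquad \operatorname{dist}(v^{-1}I^-,v'^{-1}I^-)\ge b^{-(1+\vre)n}.
\end{equation}

A real function $\phi$ is \emph{admissible} if it is $C^2$ on a neighborhood of $\zeta(\Sigma)$ and neither of its partial derivatives vanishes on $\zeta(\Sigma)$. We write $\phi(\omega)$ for $\phi(\zeta(\omega))$. The following is our main technical result.

\begin{thm}\label{shift}
Let $\Phi$ be a countable family of admissible functions and let $A$ be $h$-null. There is a closed set $\Omega=\sigma\Omega\subset\Sigma$ such that $\dim\zeta(\Omega)\ge2-3\vre$ and $\phi(\Omega)\cap A=\varnothing$ for every $\phi\in\Phi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{dyn} assuming Theorem \ref{shift}]
For real $y\ne z$ put
$$M(y,z)=\begin{pmatrix}1&-y\\ \frac1{y-z}&\frac{-z}{y-z}\end{pmatrix},\qquad\Lambda(y,z)=M(y,z)\Z^2,\qquad\Theta(t,y,z)=g_t\Lambda(y,z).$$
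The map $(t,y,z)\mapsto g_tM(y,z)$ is a diffeomorphism onto $\{g\in G:g_{11}>0,\ g_{21}\ne0\}$. So $\Theta$ is a local diffeomorphism onto $X$. Comparing rows, we see that changing $z$ multiplies $M(y,z)$ on the left by an element of $H^-$, and that changing $y$ multiplies it by an element of $\pm H^+F$. Also, for $\gamma\in\Gamma$ with $\gamma y$ and $\gamma z$ finite, a direct computation gives
\begin{equation}\label{equiv}
M(\gamma y,\gamma z)\gamma=\pm g_tM(y,z),\qquad\text{where } e^{2t}=\gamma'(y).
\end{equation}

It follows that $\psi_k\circ\Theta$ has zero derivative in $t$ and nowhere vanishing derivatives in $y$ and in $z$. Cover its domain by countably many open boxes. We obtain countably many $C^2$ functions $f(y,z)$ on open rectangles, with nonvanishing partial derivatives, such that whenever the orbit $F\Lambda(y,z)$ meets $Z$, one of them is defined at $(y,z)$ and takes a value in $A$ there.

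Consider one such $f$, two elements $\gamma_1,\gamma_2\in\Gamma$, and a rectangle $\Pi$ of some generation $n$ which $\gamma_1\times\gamma_2$ maps into the domain of $f$. Let $\phi$ equal $f(\gamma_1y,\gamma_2z)$ near $\Pi$, and $y+z$ near the other rectangles of generation $n$. Then $\phi$ is admissible. Apply Theorem \ref{shift} to the countable family of all these functions. For $(y,z)\in\zeta(\Omega)$ and $\gamma_1,\gamma_2\in\Gamma$ we get
\begin{equation}\label{orbitmiss}
F\Lambda(\gamma_1y,\gamma_2z)\cap Z=\varnothing,
\end{equation}
provided that $\gamma_1y$ and $\gamma_2z$ are finite and distinct.

Since $\omega_0$ maps both coordinates of $\zeta(\sigma\omega)$ to those of $\zeta(\omega)$, formula \eqref{equiv} shows that $\Lambda(\zeta(\sigma\omega))=g_t\Lambda(\zeta(\omega))$ with $\frac12\log b\le t\le\log b$. Hence the compact set $\cK=\Theta([0,\log b]\times\zeta(\Omega))$ is $F$-invariant. It has dimension at least $3-3\vre$, and it misses $Z$ by \eqref{orbitmiss}.

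Any nonempty open subset of $X$ contains $\Theta(J_0\times J_1\times J_2)$ for some bounded open intervals with $J_1\cap J_2=\varnothing$. For $i=1,2$ choose $\gamma_i\in\Gamma$ with $\gamma_i[-4,1]\subset J_i$. (Apply a large integer translation, and then an element which sends $\infty$ into $J_i$.) The points
$$x=g_t\Lambda(\gamma_1y,\gamma_2z),\qquad t\in J_0,\quad(y,z)\in\zeta(\Omega),$$
form a set of dimension at least $3-3\vre$. By \eqref{equiv}, both $\Lambda(\gamma_1y,\gamma_1z)$ and $\Lambda(\gamma_2y,\gamma_2z)$ lie in $\cK$, so $x\in H^-\cK\cap H^+\cK$. Therefore $g_sx$ approaches $\cK$ as $s\to\pm\infty$. Thus $Fx$ is bounded, and its closure lies in $Fx\cup\cK$, which misses $Z$. Finally let $\vre\to0$.
\end{proof}

\section{Transversality and smoothing}\label{smoothing}

Let $P$ be the uniform Bernoulli measure on $\Sigma$. In this section implied constants may depend on $\cA$, on an admissible function $\phi$, and on fixed smooth kernels. By \eqref{sep}, an interval shorter than $b^{-(1+\vre)n}$ meets at most one of the intervals $vI^+$ with $v$ of length $n$, and likewise for $v^{-1}I^-$. Hence for every interval $J$,
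\begin{equation}\label{frost}
P(y\in J)\ll|J|^{1-\vre},\qquad P(z\in J)\ll|J|^{1-\vre},\qquad P(\phi\in J)\ll|J|^{1-\vre}.
\end{equation}
The third bound follows from the first by fixing $z$, because the partial derivatives of $\phi$ are bounded away from $0$ on all rectangles of some fixed generation.

Put $n_i=2^i$ and $\rho_i=b^{-n_i}$. The \emph{cells of level $i$} are the intervals $[k\rho_i,(k+1)\rho_i)$, $k\in\Z$; each lies in a cell of level $i-1$. For $i\ge6$, the \emph{blocks of level $i$} are the sets of integers $[km,(k+1)m)$, where $m=n_i/64$ and $k\in\Z$. An \emph{$i$-product set} is a finite intersection of subsets of $\Sigma$, each depending only on the coordinates in one block of level $i$.

For a function $L$ on $\R$ write $L_s(u)=s^{-1}L(u/s)$. Fix $K\in C_c^\infty(\R)$ with $0\le K\le1$ and $K\ge1/10$ on $[-2,2]$, and put
$$\Delta_i=K_{\rho_i}-K_{\rho_{i-1}}.$$
Restrictions $P|_S$ of $P$ are never normalized.

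\begin{prop}\label{smooth}
Let $\phi$ be admissible. For all sufficiently large $i$ and every $i$-product set $S$,
$$\sum_J\,\sup_J\big|\phi_*(P|_S)*\Delta_i\big|\le\rho_i^{-1+1/300},$$
where $J$ runs over the cells of level $i$.
\end{prop}

Nonlinearity enters through the next lemma, which follows Kaufman \cite{Ka}. We write $\ee(u)=\exp(2\pi\sqrt{-1}\,u)$.

\begin{lem}\label{kaufman}
Let $N=b^m$, let $w$ be a word of length $k$ with $1\le k\le54m$, and let $r=b^{-k}$. For any set $\cV$ of words of length $m$ and any real $\theta\ne0$, the function $\Psi(u)=N^{-1}\sum_{v\in\cV}\ee(\theta\,wv(u))$ satisfies
$$\int_0^1|\Psi(u)|^2\,du\ll\frac1N+\frac{N^5}{|\theta|r}.$$
\end{lem}

\begin{proof}
Expand the square. The diagonal terms contribute at most $1/N$. The derivative of $wv$ is a constant multiple of $(u-z_v)^{-2}$, where $z_v=v^{-1}w^{-1}\infty\in v^{-1}I^-$. For $v\ne\tilde v$ we have $|z_v-z_{\tilde v}|\ge N^{-2}$ by \eqref{sep}. So the function $\ell=\log(wv)'-\log(w\tilde v)'$ satisfies
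$$|\ell'(u)|=\frac{2|z_v-z_{\tilde v}|}{(u-z_v)(u-z_{\tilde v})}\gg N^{-2}\qquad(u\in I^+).$$
Hence $|\ell|\ge N^{-3}$ outside an interval of length $O(1/N)$. Both $(wv)'$ and $(w\tilde v)'$ are at least $b^{-(1+\vre)(k+m)}\ge rN^{-2}$. Outside that interval, therefore, the phase $\theta(wv-w\tilde v)$ has derivative at least $|\theta|rN^{-5}$ in absolute value. This derivative is a rational function of bounded degree, so it is monotone on each of $O(1)$ intervals. Van der Corput's first derivative test now gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Put $\nu=\phi_*(P|_S)$, $m=n_i/64$ and $N=b^m$, so that $\rho_i=N^{-64}$ and $\rho_{i-1}=N^{-32}$. We will show that for fixed $L\in C_c^\infty(\R)$ with $\int L=0$,
\begin{equation}\label{LP}
\|\nu*L_s\|_1\ll N^{-1/4}=\rho_i^{1/256}\qquad(\rho_i\le s\le\rho_{i-1}).
\end{equation}
This suffices. Indeed, $\Delta_i=\int_{\rho_i}^{\rho_{i-1}}L_s\,ds/s$ for $L(u)=(uK(u))'$. Applying \eqref{LP} to $L$ and to $L'$, we find that $f=\nu*\Delta_i$ satisfies
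$$\sum_J\sup_J|f|\le\rho_i^{-1}\|f\|_1+\|f'\|_1\ll\rho_i^{-1+1/256}\log(1/\rho_i).$$

To prove \eqref{LP}, choose a multiple $k$ of $m$ such that $r=b^{-k}$ satisfies $N^{10}\le r/s<N^{11}$. Then $21m\le k\le54m$ and $r^2/s\le N^{-10}$. Condition on the words $w=\omega_0\cdots\omega_{k-1}$ and $\tilde w=\omega_{-k}\cdots\omega_{-1}$. As $\nu$ is the average of the resulting measures, it is enough to bound each of them. Either the conditioning is incompatible with $S$, or it turns $S$ into $S^+\cap S^-$, where $S^+$ and $S^-$ are $i$-product sets depending on the coordinates $\ge k$ and $<-k$ respectively.

On the rectangle $wI^+\times\tilde w^{-1}I^-$ we have $\phi=c+\alpha y+\beta z+O(r^2)$ with $|\alpha|,|\beta|\asymp1$. Since $\|L_s(\cdot-u)-L_s\|_1\ll|u|/s$, dropping the error term changes the $L^1$ norm by $O(N^{-10})$. What remains is a translate of $\nu^+*\nu^-*L_s$, where $\nu^+$ and $\nu^-$ are the images of $P|_{S^+}$ and $P|_{S^-}$ under
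$$\omega\mapsto\alpha\,w\big(y(\sigma^k\omega)\big)\qquad\text{and}\qquad\omega\mapsto\beta\,\tilde w^{-1}\big(z(\sigma^{-k}\omega)\big).$$
This function is supported in an interval of length $O(r)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, it remains to show that
\begin{equation}\label{fourier}
r\int\big|\widehat{\nu^+}(\xi)\,\widehat{\nu^-}(\xi)\,\widehat L(s\xi)\big|^2\,d\xi\ll N^{-1/2}.
\end{equation}
We have $|\widehat L(\xi)|\ll\min(|\xi|,|\xi|^{-10})$. So the range $|\xi|r\le N^6$ contributes $O((s/r)^2N^{18})=O(N^{-2})$, and the range $|\xi|r\ge N^{12}$ contributes $O((r/s)N^{-19})=O(N^{-8})$.

Suppose that $N^6\le|\xi|r\le N^{12}$. The set $S^+$ is given by a condition $\omega_k\cdots\omega_{k+m-1}\in\cV$ together with a condition on later coordinates. Hence
$$|\widehat{\nu^+}(\xi)|^2\le\int|\Psi(y(\omega))|^2\,dP(\omega),$$
with $\Psi$ as in Lemma \ref{kaufman} and $\theta=-\alpha\xi$. Divide $I^+$ into intervals of length $N^{-13}$. On each of them $\Psi$ varies by $O(1/N)$, because $|\Psi'|\ll N^{12}$. Each contains $y$ with probability $O(N^{-13+13\vre})$, by \eqref{frost}. So Lemma \ref{kaufman} gives
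$$|\widehat{\nu^+}(\xi)|^2\ll N^{13\vre}\int_0^1|\Psi|^2+N^{-2}\ll N^{-1+13\vre}.$$

Next let $\delta=rN^{-12}/2$ and $\chi=\delta^{-1}\mathbf 1_{[0,\delta]}$. By \eqref{frost}, an interval of length $\delta$ has $\nu^-$-measure $\ll(\delta r^{-1-\vre})^{1-\vre}\le N^{-12+66\vre}$. Since $|\widehat\chi(\xi)|\ge2/\pi$ for $|\xi|r\le N^{12}$,
$$r\int_{|\xi|r\le N^{12}}|\widehat{\nu^-}(\xi)|^2\,d\xi\ll r\|\nu^-*\chi\|_2^2\le r\|\nu^-*\chi\|_\infty\ll N^{66\vre}.$$
The middle range thus contributes $O(N^{-1+79\vre})$, and \eqref{fourier} follows.
\end{proof}

\section{End of the proof: the local lemma}\label{completion}

We now prove Theorem \ref{shift}. We first fix the parameters, then define the sets to be deleted, and then bound their conditional probabilities.

\smallskip
\emph{Parameters.} Fix an integer $d$ with $5376\cdot2^{-d}\le\vre$, and put $\eta=2^{-d}/20$. Let $W_i$ be the set of integers $[-3n_i,3n_i)$. For each $\phi\in\Phi$ choose $i_\phi\ge d$ so large that for all $i>i_\phi$:
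\begin{itemize}
\item[(i)] the conclusion of Proposition \ref{smooth} holds;
\item[(ii)] $P(\phi\in J)\le\rho_i^{1-2\vre}$ for every interval $J$ of length $3\rho_i$;
\item[(iii)] if $\omega$ and $\omega'$ agree on $W_i$, then $|\phi(\omega)-\phi(\omega')|\le\rho_i$, and
$$\big|\Delta_i(a-\phi(\omega))-\Delta_i(a-\phi(\omega'))\big|\le\rho_i^\vre\qquad\text{for all }a\in\R.$$
\end{itemize}
Here (ii) comes from \eqref{frost}. For (iii), note that $\phi(\omega)-\phi(\omega')=O(\rho_i^3)$ and that $\Delta_i$ has Lipschitz constant $O(\rho_i^{-2})$. Increasing the $i_\phi$, we also arrange that
\begin{equation}\label{tails}
\sum_{\phi\in\Phi}\sum_{i>i_\phi}n_i\rho_i^\vre\le\eta/2.
\end{equation}

Only now do we use the hypothesis on $A$. For each $\phi$, cover $A$ by intervals $I$ with $0<|I|\le\rho_{i_\phi}$. For $i>i_\phi$, let $U_{\phi,i}$ be the union of the cells of level $i$ which meet an interval of this cover with $\rho_i<|I|\le\rho_{i-1}$. Such an interval contributes at most $3|I|$ to the measure of $U_{\phi,i}$, and $n_i\le2\log(1/|I|)$. Hence
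$$A\subset\bigcup_{i>i_\phi}U_{\phi,i},\qquad\sum_{i>i_\phi}n_i|U_{\phi,i}|\le6\sum_Ih(|I|).$$
As $A$ is $h$-null, the covers can be chosen so that
\begin{equation}\label{weights}
\sum_{i>d}p_i\le\eta,\qquad\text{where}\quad p_i=n_i\sum_{\phi:\,i_\phi<i}\Big(\rho_i^\vre+\frac{30}{\rho_{i_\phi}}|U_{\phi,i}|\Big).
\end{equation}

\smallskip
\emph{The deleted sets.} We will define, for $i>d$, a set $D_i\subset\Sigma$ depending only on the coordinates in $W_i$. A \emph{constraint} is a pair $c=(i,k)$ with $i>d$ and $k\in\Z$. It has \emph{level} $i$, \emph{weight} $p(c)=p_i$ and \emph{support} $[(k-3)n_i,(k+4)n_i)$. It forbids the set
$$B_c=\bigcup_{kn_i\le j<(k+1)n_i}\sigma^{-j}D_i,$$
which depends only on the coordinates in the support. For a family $\cF$ of constraints put $\Sigma(\cF)=\Sigma\sm\bigcup_{c\in\cF}B_c$. The number of constraints whose support lies in a given translate of $W_i$ is at most
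\begin{equation}\label{few}
\sum_{u>d}6n_i/n_u\le n_i.
\end{equation}

Suppose that $D_u$ has been defined for $d<u<i$. The set $W_i$ consists of $384$ blocks of level $i$; we call their translates by $j$ the blocks of $j+W_i$. Let $V_i\subset W_i$ consist of the first $7n_{i-d}$ and the last $7n_{i-d}$ elements of each block. Then $\#V_i\le\vre n_i$ by the choice of $d$. For $\tau\in\cA^{V_i}$ let $[\tau]\subset\Sigma$ be the corresponding cylinder. Let $\cS_i$ be the collection of all sets
$$[\tau]\cap\sigma^j\Sigma(\cG),$$
where $\tau\in\cA^{V_i}$, $j\in\Z$, and $\cG$ is a family of constraints of level at most $i-d$, each supported in a single block of $j+W_i$. These are $i$-product sets. Values of $j$ which are congruent modulo $n_i$ give the same sets. So by \eqref{few} and $b^\vre\ge3$,
$$\#\cS_i\le b^{\vre n_i}\,n_i\,2^{n_i}\le\rho_i^{-3\vre}.$$

For $\phi$ with $i_\phi<i$, let $Y_{\phi,i}$ be the union of the cells $J$ of level $i$ such that
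$$\sup_J\big|\phi_*(P|_S)*\Delta_i\big|>\rho_i^{3\vre}\qquad\text{for some }S\in\cS_i.$$
By (i) there are at most $\rho_i^{-1+1/300-6\vre}$ such cells. So by (ii),
\begin{equation}\label{exc}
P\big(\operatorname{dist}(\phi,Y_{\phi,i})\le\rho_i\big)\le\rho_i^{1/300-8\vre}\le\rho_i^{4\vre}.
\end{equation}
Put
$$T_{\phi,i}=U_{\phi,i}\sm\bigcup_{i_\phi<l\le i}Y_{\phi,l},$$
which is again a union of cells of level $i$. Finally, let $D_i$ be the set of $\omega$ which agree on $W_i$ with some $\omega'$ such that $\phi(\omega')\in Y_{\phi,i}\cup T_{\phi,i}$ for some $\phi$ with $i_\phi<i$. This completes the recursion.

\begin{lem}\label{LLL}
For every finite family $\cF$ of constraints and every constraint $c$,
$$P\big(B_c\cap\Sigma(\cF)\big)\le p(c)\,P\big(\Sigma(\cF)\big).$$
\end{lem}

\begin{proof}
We argue by induction, assuming the assertion for all proper subfamilies of $\cF$. Adding constraints one at a time, we get
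\begin{equation}\label{chain}
P(\Sigma(\cF))\ge P(\Sigma(\cF'))\prod_{c\in\cF\sm\cF'}(1-p(c))\qquad\text{for all }\cF'\subset\cF.
\end{equation}
In particular $\kappa=P(\Sigma(\cF))$ is positive. It suffices to show that for all $j\in\Z$ and $i>d$,
\begin{equation}\label{goal}
\kappa^{-1}P\big(D_i\cap\sigma^j\Sigma(\cF)\big)\le p_i/n_i.
\end{equation}
Fix $j$.

\smallskip
\emph{Step 1: discarding the long constraints near $j$.} For $l\ge d$, form $\cF_l$ by removing from $\cF$, for each $u>l-d$, the constraints of level $u$ whose support meets $j+W_{u+d}$. Then $\cF_{l}\subset\cF_{l+1}\subset\cF$. At most $6\cdot2^d+8\le10\cdot2^d$ constraints of each level are removed, so their total weight is at most $10\cdot2^d\eta=1/2$. By \eqref{chain}, the measures
$$\mu_l=\kappa^{-1}P|_{\sigma^j\Sigma(\cF_l)}$$
have mass at most $2$. They decrease as $l$ increases, and the left side of \eqref{goal} is at most $\mu_i(D_i)$.

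\smallskip
\emph{Step 2: decomposition into product sets.} Let $l>d$. A constraint of $\cF_l$ whose support meets $j+W_l$ has level at most $l-d$, so its support has length at most $7n_{l-d}$. Let $\cG$ consist of the constraints of $\cF_l$ which are supported in a single block of $j+W_l$, and let $\cG'=\cF_l\sm\cG$. The support of a constraint of $\cG'$ can meet $j+W_l$ only within $j+V_l$. For $\tau\in\cA^{V_l}$ put
$$S_\tau=[\tau]\cap\sigma^j\Sigma(\cG)\in\cS_l,\qquad\lambda_\tau=\kappa^{-1}P\big(\sigma^j\Sigma(\cG')\,\big|\,[\tau]\big).$$
By independence of the coordinates,
\begin{equation}\label{decomp}
\mu_l\ \text{ and }\ \sum_\tau\lambda_\tau P|_{S_\tau}\ \text{ agree on sets which depend only on }W_l.
\end{equation}
By \eqref{few}, $\cG$ has at most $n_l$ members, each of weight less than $1/2$. So \eqref{chain} gives
\begin{equation}\label{coeff}
\sum_\tau\lambda_\tau=b^{\#V_l}\kappa^{-1}P(\Sigma(\cG'))\le\rho_l^{-\vre}\cdot2\cdot2^{n_l}\le2\rho_l^{-2\vre}.
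\end{equation}

\smallskip
\emph{Step 3: bounded density.} Fix $\phi$ with $i_\phi<i$. Let $l>i_\phi$ and $a\notin Y_{\phi,l}$. By \eqref{decomp} and (iii), and then by \eqref{coeff} and the definition of $Y_{\phi,l}$,
$$\big|(\phi_*\mu_l*\Delta_l)(a)\big|\le2\rho_l^\vre+\sum_\tau\lambda_\tau\big|(\phi_*(P|_{S_\tau})*\Delta_l)(a)\big|\le4\rho_l^\vre.$$
Put $f_l=\phi_*\mu_l*K_{\rho_l}$. Since $\mu_l\le\mu_{l-1}$ and $K\ge0$, we conclude that
$$f_l(a)\le f_{l-1}(a)+4\rho_l^\vre.$$
If $a\in T_{\phi,i}$, this holds for all $i_\phi<l\le i$. Trivially $f_{i_\phi}\le2/\rho_{i_\phi}$, so \eqref{tails} gives $f_i(a)\le3/\rho_{i_\phi}$. As $K\ge1/10$ on $[-2,2]$, we obtain
\begin{equation}\label{density}
\mu_i\big(|\phi-a|\le2\rho_i\big)\le30\rho_i/\rho_{i_\phi}\qquad(a\in T_{\phi,i}).
\end{equation}

\smallskip
\emph{Step 4: summation.} The part of $D_i$ which comes from $Y_{\phi,i}$ depends only on $W_i$. By (iii) and \eqref{exc} its $P$-measure is at most $\rho_i^{4\vre}$. By \eqref{decomp} and \eqref{coeff} its $\mu_i$-measure is therefore at most $2\rho_i^{2\vre}\le\rho_i^\vre$. For the part which comes from $T_{\phi,i}$, use (iii) and apply \eqref{density} to one point in each cell of $T_{\phi,i}$. This bounds its $\mu_i$-measure by $30|U_{\phi,i}|/\rho_{i_\phi}$. Summing over $\phi$, we get $\mu_i(D_i)\le p_i/n_i$, which proves \eqref{goal}.
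\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
Let
$$\Omega=\{\omega\in\Sigma:\sigma^j\omega\notin D_i\text{ for all }j\in\Z\text{ and }i>d\}.$$
This set is closed and invariant. If $\omega\in\Omega$ and $\phi\in\Phi$, then $\phi(\omega)$ lies in no $Y_{\phi,i}$ and in no $T_{\phi,i}$. Hence it lies in no $U_{\phi,i}$, and so not in $A$.

By Lemma \ref{LLL}, inequality \eqref{chain} holds for every finite $\cF$. Let $\mu$ be a weak limit point of the measures $P(\,\cdot\,|\,\Sigma(\cF))$ along a sequence of finite families which increases to the family of all constraints. The sets $B_c$ are open and closed, so $\mu(\Omega)=1$.

Let $C$ be a cylinder which fixes the coordinates in $[-n,n)$. The constraints whose support meets $[-n,n)$ have total weight at most $\sum_u(2n/n_u+8)p_u\le n/2$. Let $\cF'$ consist of the other constraints of $\cF$. Then $C$ is independent of $\Sigma(\cF')$. Using \eqref{chain} and $1-p(c)\ge e^{-2p(c)}$, we get $P(C\,|\,\Sigma(\cF))\le e^nP(C)$. Therefore
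$$\mu(C)\le b^{-(2-\vre)n}.$$
By \eqref{sep}, a set of diameter less than $b^{-(1+\vre)n}$ meets at most one rectangle of generation $n$. The mass distribution principle, applied to $\zeta_*\mu$, now gives $\dim\zeta(\Omega)\ge(2-\vre)/(1+\vre)\ge2-3\vre$.
\end{proof}

\section{Limits of the result}\label{limits}

Theorem \ref{dyn} does not follow from hyperbolicity and transversality alone. Let $\T=\R/\Z$, and let $\mathcal T$ be the group of sequences $u\in\T^\Z$ with $u_{j+1}+u_{j-1}=3u_j$. This is a two-dimensional torus, on which the shift $T$ acts as a hyperbolic automorphism. The level sets of $u\mapsto u_0$ are transversal to both eigendirections, and countably many of them are avoided by a thick set of orbits \cite[Theorem A1]{AGK}. However:

\begin{prop}\label{torus}
There is a countable union $A\subset\T$ of sets of dimension less than $1$ such that every nonempty closed $T$-invariant subset of $\mathcal T$ contains a point with $u_0\in A$.
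\end{prop}

\begin{proof}
Let $(Ru)_j=u_{-j}$ and $\lambda=(3+\sqrt5)/2$. Then $u+Ru=\iota(u_0)$, where $\iota(a)_j=(\lambda^j+\lambda^{-j})a$; the coefficients here are integers. Let $A$ be the set of $a$ for which the forward orbit of $\iota(a)$ is not equidistributed in $\mathcal T$. Note that $0\in A$.

For a nontrivial character $\chi$ we have $\chi(T^n\iota(a))=\ee(k_na)$, with integers $k_n\sim c\lambda^n$ and $c\ne0$. Fix $\delta>0$. By the exponential tail bound for lacunary sums \cite[Chapter V, \S8]{Zy}, the set where $|\sum_{n<M}\ee(k_na)|>\delta M/2$ has measure $O(e^{-c'M})$ for some $c'>0$. The sum has Lipschitz constant $O(\lambda^M)$. So the set where it exceeds $\delta M$ is covered by $O(\lambda^Me^{-c'M})$ intervals of length $\lambda^{-M}$, and the upper limit of these sets has dimension less than $1$. By Weyl's criterion, $A$ is a countable union of such upper limits.

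Suppose that a nonempty closed invariant set has no point with $u_0\in A$. Take an ergodic probability measure $\mu$ on it, and write $\mu=\frac12(\mu_0+\mu_1)$ with $\mu_0$ and $\mu_1$ ergodic for $T^2$ (possibly equal). For nontrivial $\chi$, the Ces\`aro means of
$$\int\chi\big(T^n(u+Ru)\big)\,d\mu=\int\chi(T^{2n}u)\,\chi(Ru)\,d\mu$$
tend to $0$. Here we used $T^nR=RT^{-n}$. By the ergodic theorem for $T^2$, it follows that $\frac12(\mu_0*R_*\mu_0+\mu_1*R_*\mu_1)$ is Haar measure. Both convolutions are $T^2$-invariant and Haar measure is ergodic for $T^2$, so both equal Haar measure. The characters $\ee(ku_0)$ are $R$-invariant, whence $(\int\ee(ku_0)\,d\mu_i)^2=0$ for $k\ne0$ and $i=0,1$. Thus $u_0$ is uniformly distributed under $\mu$. By compactness the invariant set has a point with $u_0=0\in A$, a contradiction.
\end{proof}

\begin{remark}\label{nogames}
Let $A$ be the set of badly approximable numbers. It is $h$-null, and it is also absolutely winning \cite{Mc}. Near any point of $X$, the complement of $E(A)$ contains $\psi^{-1}(A)$ for one of the submersions $\psi$ of \S\ref{values}. So that complement is hyperplane absolute winning, in the sense of \cite[\S3]{KW}. Since two such sets always meet, the thick set $E(A)$ is not hyperplane absolute winning.
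\end{remark}

\begin{remark}\label{log}
It remains open whether $E(A)$ is thick for every Lebesgue null set $A$. The logarithm in $h$ is used only to absorb the factor $n_i$ in \eqref{weights}. That factor appears because a value of the form, known to within $r$, depends on a piece of orbit of length about $\log(1/r)$, and so interacts with about $\log(1/r)$ other values. Our argument treats the deletions of comparable scale by a union bound, and gives no information on the joint distribution of these values.
\end{remark}

\end{document}
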